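\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\pt}{\trianglelefteq}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title{Bounding first-order reflection by one lowering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Arai's bound for the $\Sigma_1$-sentences on $L_{\omega_1^{CK}}$
that are provable from $\Pi_N$-reflection. One lemma lowers $\Pi_{k+1}$-reflection to
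$\Pi_k$-reflection and, for $k=1$, eliminates it. After that only bounded sentences
have to be collapsed.
\end{abstract}

\section{Introduction}

An ordinal $\pi$ is \emph{$\Pi_n$-reflecting on} a class $X$ if every $\Pi_n$-sentence with
parameters that holds in $L_\pi$ holds in $L_\rho$ for some $\rho\in X\cap\pi$.
Fix $N\ge3$. The theory $\KP\Pi_N$ adds to Kripke--Platek set theory with infinity, $\KP\omega$, the axioms
\begin{equation}\label{eq:ax}
A(\vec u)\to\exists z\,(z\text{ is non-empty and transitive}\land\vec u\in z\land A^z(\vec u))
\end{equation}
for $\Pi_N$-formulas $A$.

Rathjen \cite{R} analysed the case $N=3$. The general case was treated by Pohlers and Stegert
\cite{PS} and by Arai, first with ordinal diagrams \cite{APT} and then with $\psi$-functions
\cite{A}. The proof in \cite{A}, see also \cite{AL}, is the simplest we know of.
It uses Buchholz's operator controlled derivations \cite{B}.

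Its idea is as follows. In a derivation of height $a$, a $\Pi_{k+1}$-reflecting ordinal can be
replaced by a smaller one on which $\Pi_k$-reflection is iterated $a$ times.
For $N=4$ the universe $\mK$ is replaced by a $\Pi_3$-reflecting ordinal of degree $(0,\eta)$.
This is replaced by an ordinal of degree $(\Lambda^\eta a,0)$, which is $\Pi_2$-reflecting on the
ordinals of degree $(\Lambda^\eta b,\nu)$ for $b<a$ and $\nu<\eta$.
We keep Arai's degrees, his cut-like reflection rule and the main step of this replacement.
The simplifications are these.
\begin{enumerate}
\item The same lemma also removes $\Pi_2$-reflection (Lemma \ref{lem:lower}).
So the collapsing lemma deals with bounded sentences only and has two cases.
No boundedness lemma and no separate rule for $\omega_1^{CK}$ are needed.
\item The premises of a reflection are indexed by the ordinals closed under the controlling operator.
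Every change of operator is then an instance of weakening.
\item Two $\psi$-values with the same subscript and argument are ordered by definition.
One relation $\prec$ then replaces the theory of irreducible sequences and step-downs.
\item Mahlo classes enter the indescribability argument as second-order parameters,
so their definability is not needed.
\end{enumerate}
The first point has a semantic precedent in the conservation theorem of \cite{AM}.
Leaving heights uncollapsed while lowering follows \cite{AL}.
Our tameness condition adapts conditions in \cite{R,A}. Adding a parameter to the argument
of $\psi$, which we do throughout, occurs in one case of \cite[Lemma 5.2]{A}.

We express ``$\theta$ holds in $L_{\omega_1^{CK}}$'', for a $\Sigma_1$-sentence $\theta$, by
$\forall z(ad(z)\to\theta^z)$. Here $ad(z)$ says that $z$ is a non-empty transitive model of a fixed
theorem of $\KP\omega$ which characterizes the admissible sets containing $\omega$, cf.\ \cite{RA}.
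Let $T$ be the computable notation system of Section \ref{sec:T}, and $o(\alpha)\le\alpha$ the order type
of $T\cap\alpha$. Put $\omega_0(x)=x$ and $\omega_{n+1}(x)=\omega^{\omega_n(x)}$.

\begin{theorem}\label{thm:main}
Let $\theta$ be a $\Sigma_1$-sentence. If $\KP\Pi_N$ proves that $\theta$ holds in $L_{\omega_1^{CK}}$,
then there is an $n<\omega$ such that $\alpha=\psi_\Omega(\omega_n(\mK+1))$ satisfies
$L_{o(\alpha)}\models\theta$, and hence $L_\alpha\models\theta$.
\end{theorem}

This gives \cite[Theorem 1.1]{A} for every $N$, with the $\psi$-terms generated as in
\cite[Definition 2.5]{A}: our terms are among these and are ordered in the same way.
One qualification is needed. The list $OT$ of \cite[Definition 3.1]{A} is narrower.
For $N\le4$ we have $T\subset OT$, so the bound holds for order types in $OT$, and the well-foundedness
proof \cite{AW} shows it to be sharp, as in \cite[Theorem 1.3]{A}.
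For $N\ge5$ some of our terms are not in $OT$, and we do not claim these two further statements.
Remark \ref{rem:gap} explains why the argument of \cite{A} appears to need the same terms.

Section \ref{sec:ord} constructs the ordinals and Section \ref{sec:T} reads off the notation system.
Section \ref{sec:der} introduces the derivations, and Section \ref{sec:elim} proves the theorem.
No lemma of \cite{A} is used. We write IH, MIH and SIH for the induction hypothesis and its main and
subsidiary forms.

\section{Ordinals for reflection}\label{sec:ord}

Like \cite{A}, we assume $V=L$ and fix a $\Pi^1_{N-2}$-indescribable cardinal $\mK$.
Put $\Lambda=\varepsilon_{\mK+1}$, $\Omega_0=0$, $\Omega_x=\omega_x$ for $x>0$, and $\Omega=\Omega_1$.
The next cardinal above $x$ is $x^+$, and $\varphi$ is the Veblen function.
The letters $a,b,c,\gamma$ denote ordinals below $\Lambda$, and $\Theta$ a finite set of such ordinals.
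For a set $X$, $X\le a$ means that all members of $X$ are $\le a$.

\begin{definition}
Write $\xi<\varepsilon_{\mK+2}$ in its normal form $\Lambda^{\xi_1}a_1+\dots+\Lambda^{\xi_n}a_n$,
where $\xi_1>\dots>\xi_n$ and $0<a_i<\Lambda$.
\begin{enumerate}
\item The \emph{coefficients} of $\xi$ form the set $K(\xi)=\{a_1,\dots,a_n\}\cup\bigcup_iK(\xi_i)$.
\item $\zeta\pt\xi$ means that $\zeta$ is the sum of the first $j$ summands of $\xi$, for some $j\ge0$.
We write $\zeta\dotplus\Lambda^\eta a$ for a sum whose normal form is that of $\zeta$ followed by $\Lambda^\eta a$.
\item A \emph{degree} is a sequence $d=(d_2,\dots,d_{N-1})$ of such ordinals. We put $d_N=0$.
$K$ and $\pt$ apply to sequences entry by entry, and $\lex$ is the lexicographic order.
\item The empty sequence is $\prec$ every ordinal. For $k<N$, $(\nu_k,\dots,\nu_{N-1})\prec\xi$ means that
for some $\zeta\dotplus\Lambda^\eta a\pt\xi$ and $0<b<a$,
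\[\nu_k=\zeta+\Lambda^\eta b\quad\text{and}\quad(\nu_{k+1},\dots,\nu_{N-1})\prec\eta .\]
\end{enumerate}
\end{definition}

Clearly $\vec\nu\prec\xi\pt\xi'$ implies $\vec\nu\prec\xi'$, and $\vec\nu\prec\xi$ with $K(\xi)\le a$ implies $K(\vec\nu)\le a$.

\subsection{Collapsing functions}

For $k\ge2$, call $X$ \emph{$k$-stationary in $\pi$} if $\pi$ is regular and uncountable, and every
$\Pi^1_{k-2}$-sentence true in a structure $(L_\pi,\in,A)$ is true in $(L_\rho,\in,A\cap L_\rho)$ for some $\rho\in X\cap\pi$.
We use two standard facts, cf.\ \cite[\S6]{Kan}.
Such an $X$ remains $k$-stationary when it is intersected with a club, or with the set of $\rho$ that reflect a given true
$\Pi^1_{k-2}$-sentence. And one $\Pi^1_{k-1}$-sentence expresses over $(L_\pi,\in,X\cap\pi)$,
uniformly for epsilon numbers $\pi$, that $X$ is $k$-stationary in $\pi$.

\begin{definition}\label{df:psi}
By recursion on $a<\Lambda$ we define the hulls $\cH_a(X)$, the classes $Mh_k(\xi)$ for $K(\xi)\le a$,
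and the values $\psi^e_\pi(a)$. Put $P(\pi,e,a)=\{\pi,a\}\cup K(e)$.
\begin{enumerate}
\item $\cH_a(X)$ is generated from $0$, $\mK$ and the epsilon numbers occurring in the iterated Cantor normal forms
of members of $X$. It is closed under $+$, $\omega^x$, $\varphi xy$ $(x,y<\mK)$ and $\Omega_x$ $(x<\mK)$.
It contains $\psi^e_\pi(b)$ if this is defined, $b<a$ and $P(\pi,e,b)\subset\cH_a(X)$.

\item $c$ is \emph{tame at $\kappa$} if $c\in\cH_c(\kappa)$. A sequence is tame at $\kappa$ if all its coefficients are.

\item $Mh_k(0)$ is the class of all ordinals, and $Mh(\vec\nu)=\bigcap_iMh_i(\nu_i)$.
For $\xi>0$, by recursion on $\kappa$, let $\kappa\in Mh_k(\xi)$ iff $\kappa$ is $k$-stationary in $\kappa$, and so is
$Mh(\vec\nu)$ for each $\vec\nu=(\nu_k,\dots,\nu_{N-1})\prec\xi$ that is tame at $\kappa$.

\item If $\pi=\psi^d_\sigma(b)$ with $d\ne\vec0$, put $m(\pi)=d$, and call the largest $\ell$ with $d_\ell\neq0$ the
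\emph{order} of $\pi$. For all other ordinals put $m(\pi)=\vec0$.
We give $\mK$ the order $N$ and $\Omega$ the order $2$. The ordinals that have an order are called \emph{reflecting}.
If $\pi$ has order $k+1\ge3$ and $d=m(\pi)$, put
\[\pi[b]=(d_2,\dots,d_{k-1},\,d_k+\Lambda^{d_{k+1}}b,\,0,\dots,0).\]

\item Let $\pi$ be $\mK$, a cardinal $\Omega_{y+1}<\mK$, or a value $\psi^d_\sigma(b)$ with $d\ne\vec0$ and $b<a$.
Suppose that $P(\pi,e,a)\subset\cH_a(\pi)$ and that one of the following holds:
\begin{itemize}
\item[(a)] $e=\vec0$;
\item[(b)] $\pi$ has order $\ge3$, $a>0$ and $e=\pi[a]$;
\item[(c)] $\pi$ has order $2$, $e\prec m_2(\pi)$ and $e$ is tame at $\pi$.
\end{itemize}
Then, by recursion on $e$, $\psi^e_\pi(a)$ is the least $\kappa\in Mh(e)\cap\pi$ such that
\begin{gather}
\cH_a(\kappa)\cap\pi\subset\kappa,\qquad P(\pi,e,a)\subset\cH_a(\kappa),\label{eq:cl}\\
\psi^{e'}_\pi(a)<\kappa\ \text{ whenever this is defined, $e'\lex e$ and }K(e')\subset\cH_a(\kappa).\label{eq:tie}
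\end{gather}
We write $\psi_\pi(a)$ for $\psi^{\vec0}_\pi(a)$.
\end{enumerate}
\end{definition}

In item 5, $\pi$ is regular, and $K(e)\le a$ by induction.
The next lemma, whose proof applies at each stage of the recursion, shows that $m$ is well defined.

\begin{lemma}\label{lem:comp}
Let $\beta=\psi^e_\pi(b)$ and $\alpha=\psi^d_\sigma(a)$. If $\beta=\alpha$, then $(\pi,e,b)=(\sigma,d,a)$.
Moreover $\beta<\alpha$ iff one of the following holds:
\begin{itemize}
\item[(i)] $\pi\le\alpha$;
\item[(ii)] $b<a$, $\beta<\sigma$ and $P(\pi,e,b)\subset\cH_a(\alpha)$;
\item[(iii)] $a\le b$ and $P(\sigma,d,a)\not\subset\cH_b(\beta)$;
\item[(iv)] $a=b$, $\pi=\sigma$, $e\lex d$ and $K(e)\subset\cH_a(\alpha)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each condition gives $\beta<\alpha$ by (\ref{eq:cl}) or (\ref{eq:tie}).
Conversely let $\beta\le\alpha$, let the triples differ, and let (i) and (iii) fail.
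If $b<a$, then (ii) holds. Otherwise $P(\sigma,d,a)\subset\cH_b(\beta)$.
Then $a=b$, since $a<b$ would give $\alpha\in\cH_b(\beta)\cap\pi\subset\beta$.
From $\beta<\sigma\in\cH_a(\beta)$ we get $\sigma\ge\pi$, and from $\alpha<\pi\in\cH_a(\alpha)$ we get $\pi\ge\sigma$.
Finally $d\lex e$ would give $\alpha<\beta$ by (\ref{eq:tie}). So (iv) holds.
\end{proof}

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item $\cH_a(X)$ contains $X$ and the exponents in the Cantor normal forms of its members.
\item $\alpha=\psi^e_\pi(a)$ is strongly critical. If $\pi=\Omega_{y+1}$, then $\Omega_y<\alpha$. Otherwise $\Omega_\alpha=\alpha$.
\item If $x\in\cH_a(X)$, $\Omega\le x<\mK$ and $X\subset\card(x)$, then $\card(x)=\Omega_y$ for some $y\in\cH_a(X)$.
\item If $\pi=\psi^d_\sigma(b)\in\cH_a(X)$, $d\ne\vec0$ and $X\subset\pi$, then $b<a$ and $K(d)\subset\cH_a(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
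By (\ref{eq:cl}), $\alpha$ is closed under $\varphi$. By induction on generation, the epsilon numbers occurring in a member
of the hull are in the hull. This gives 1.

We prove 3 and then 2 by induction on $a$. For 3, follow the generation of $x$.
If $x$ is obtained by $+$, $\omega^{(\cdot)}$ or $\varphi$, one of the arguments has the same cardinality.
The case $x=\Omega_y$ is clear. If $x=\psi^e_\pi(b)$, then either $x=\Omega_x$, or $\card(x)=\Omega_y$ with $\pi=\Omega_{y+1}$.
In the latter case IH for $\pi$ puts $y+1$, and so $y$, in the hull.
For 2, if $\pi=\Omega_{y+1}$, then 3 gives $\Omega_y\in\cH_a(\alpha)\cap\pi=\alpha$.
Otherwise $\Omega_\pi=\pi$ by IH, so $\alpha$ is closed under $x\mapsto\Omega_x$.

In 4 we have $\Omega_\pi=\pi$, so $\pi$ can enter the hull only as a $\psi$-value. Apply Lemma \ref{lem:comp}.
\end{proof}

\begin{proposition}\label{prp:sum}
If $\pi$ has order $k+1\ge3$, $d=m(\pi)$ and $b>0$, then $\pi[b]_k=d_k\dotplus\Lambda^{d_{k+1}}b$.
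\end{proposition}
\begin{proof}
If $\pi$ is reached from $\mK$ by (b) alone, then $d_k=0$. Otherwise $d$ comes by repeated use of (b) from a degree $e$ as in (c).
Let $\eta_i$ be the last exponent of $e_i$. The definition of $\prec$ gives $e_{i+1}+\Lambda^{\eta_{i+1}}\le\eta_i$.
We have $d_k=e_k$, and induction on the number of uses of (b) gives $d_{k+1}<e_{k+1}+\Lambda^{\eta_{k+1}}\le\eta_k$.
\end{proof}

\begin{lemma}\label{lem:ex}
Under the hypotheses of Definition \ref{df:psi}.5, $\psi^e_\pi(a)$ exists.
\end{lemma}
\begin{proof}
For $\kappa<\pi$ the hulls of $\kappa$ have size less than $\pi$ and are continuous in $\kappa$.
So (\ref{eq:cl}) and (\ref{eq:tie}) hold on a club, and it suffices to show that $Mh(e)$ is stationary in $\pi$.
This is trivial for (a), and it follows from $\pi\in Mh_2(m_2(\pi))$ for (c).

For (b), let $\pi$ have order $k+1$ and $d=m(\pi)$. Then $\pi$ is $(k+1)$-stationary in itself. We claim:
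\begin{quote}
$(*)$ If $j\le k$, $\pi\in Mh_j(\xi)$ and $X$ is $(k+1)$-stationary in $\pi$, then so is $X\cap Mh_j(\xi)$.
\end{quote}
Let $\xi>0$. List the sequences $\vec\nu\prec\xi$ that are tame at $\pi$ as $\vec\nu^{\,\iota}$ $(\iota<\pi)$, with repetitions,
or use the empty list if there are none. For club many $\kappa$, each sequence tame at $\kappa$ has an index below $\kappa$.
Take $A=\{(\iota,\rho):\rho\in Mh(\vec\nu^{\,\iota})\cap\pi\}$ as a parameter.
A $\Pi^1_{j-1}$-sentence true at $\pi$ says that the ordinals, and the sections of $A$ at all listed indices, are $j$-stationary.
Each $\kappa$ in the club that reflects it lies in $Mh_j(\xi)$. This proves $(*)$.

Next we show $\pi\in Mh_k(\pi[b]_k)$ by induction on those $b\le a$ that are positive and tame at $\pi$.
Let $\vec\nu\prec\pi[b]_k$ be tame at $\pi$. If $\vec\nu\prec d_k$, use $\pi\in Mh_k(d_k)$.
Otherwise $\nu_k=\pi[b']_k$ for a tame $b'$ with $0<b'<b$, and $\vec\nu\,'=(\nu_{k+1},\dots,\nu_{N-1})\prec d_{k+1}$.
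Then $Mh(\vec\nu\,')$ is $(k+1)$-stationary in $\pi$; for $\pi=\mK$ this is the indescribability of $\mK$.
By IH, $\pi\in Mh_k(\nu_k)$. So $Mh(\vec\nu)$ is $(k+1)$-stationary by $(*)$.

Since $a$ is tame at $\pi$, we get $\pi\in Mh(\pi[a])$. By $(*)$ this class is stationary in $\pi$.
\end{proof}

The lemma will be used in the following form.

\begin{cor}\label{cor:ex}
Let $\pi$ be reflecting or of the form $\Omega_{y+1}<\mK$. Let $\Theta\le\delta<\pi$ and $c=c_0+\delta\ge\gamma$.
Suppose that $e$ satisfies (a), (b) or (c) for the argument $c$, and that $P(\pi,e,c)\subset\cH_\gamma(\Theta)$.
Then $\rho=\psi^e_\pi(c)$ is defined, $\delta<\rho\in\cH_{c+1}(\Theta)$, and $\cH_c(\Theta)\cap\pi\subset\rho$.
\end{cor}
\begin{proof}
Lemmas \ref{lem:hull}.4 and \ref{lem:ex} show that $\rho$ is defined. The Cantor normal form of $\delta$ is a final segment of that of
$c\in\cH_c(\rho)$. So $\delta\in\cH_c(\rho)\cap\pi\subset\rho$, and the rest follows.
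\end{proof}

\subsection{Normal forms}

The \emph{components} of an ordinal $x$ are defined in the following cases:
\begin{itemize}
\item the summands of its Cantor normal form, if there are at least two;
\item $y$ and $z$, if $x=\varphi yz<\mK$ with $y,z<x$;
\item $y$, if $x=\omega^y>y>\mK$, or if $x=\Omega_y<\mK$ with $y<x$;
\item the members of $P(\pi,e,b)$, if $x=\psi^e_\pi(b)$.
\end{itemize}
By Lemmas \ref{lem:comp} and \ref{lem:hull}.2 these cases exclude each other and the components are unique.
Put $T=\bigcup_{a<\Lambda}\cH_a(0)$.

\begin{lemma}\label{lem:nf}
For an ordinal $\delta$, $\cH_a(\delta)$ is generated from $\delta\cup\{0,\mK\}$ by the steps that form an ordinal
from its components, where $\psi$-values must have arguments below $a$.
\end{lemma}
\begin{proof}
The set so generated contains the summands of its members, so it is closed under $+$.
For each other operation the value is one of the arguments, or is formed from them by such a step.
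\end{proof}

Thus every $x\in T$ is denoted by a unique term built from $0$ and $\mK$ by such steps.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item Let $\kappa<\pi$ and $\cH_\gamma(\kappa)\cap\pi\subset\kappa$. If $c\in T\cap\cH_\gamma(\kappa)$ is tame at $\pi$, then it is tame at $\kappa$.
\item For $\kappa\in T$, $m(\kappa)$ is tame at $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We show by induction on terms that each $x\in T\cap\cH_\gamma(\kappa)\cap\cH_c(\pi)$ lies in $\cH_c(\kappa)$.
If $x<\pi$, then $x<\kappa$. If $\pi\le x\ne\mK$, Lemma \ref{lem:nf} puts the components of $x$ in both hulls,
and its argument, if it has one, is below $c$. Apply IH.

2. Let $\kappa=\psi^e_\pi(a)$. By (\ref{eq:cl}), $a$ is tame at $\kappa$ and $K(e)\subset\cH_a(\kappa)$.
The coefficients of $e$ other than $a$ are tame at $\pi$, by IH in case (b) and by definition in case (c). Apply 1.
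\end{proof}

\section{The notation system $T$}\label{sec:T}

For $x\in T$, let $K_\delta(x)$ be the set of arguments of those $\psi$-values that are reached from $x$ by passing repeatedly
to components, visiting only ordinals $\ge\delta$. By Lemma \ref{lem:nf}, $x\in\cH_a(\delta)$ iff $K_\delta(x)\subset a$.
So the conditions in Definition \ref{df:psi}.5 and Lemma \ref{lem:comp} can be decided by recursion on the lengths of terms.
With Lemma \ref{lem:hull}.2 and the usual rules for $+,\omega^x,\varphi,\Omega_x$, this makes $(T,<)$ a computable well-order.

The rest of this section compares $T$ with the terms of \cite{A} and is not used later.
Our Mahlo classes are indexed differently, so the comparison is one of terms and their order.
As in \cite{A}, the hypothesis that $\pi$ lies in a Mahlo class is read off from $m(\pi)$.

\begin{proposition}
The terms of $T$ are formed by the clauses of \cite[Definition 2.5.1]{A} and are ordered by the comparison rules of \cite{A}.
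If $N\le4$, then $T\subset OT$.
\end{proposition}
\begin{proof}
Our cases (a), (b), (c) are instances of the clauses (d), (e)--(f), (g) there.
Indeed $K(e)\le a$, and $e\prec\xi$ implies $e<\xi$ in the sense of \cite[Definition 2.1.6]{A}.
Our degrees are irreducible, since the last exponent of each non-zero entry exceeds the next entry.
Two non-zero superscripts for the same $\pi$ and $a$ both come from (c) and have no zero entry.
On such sequences, and on $\vec0$, the order $<_{lx,2}$ of \cite{A} is $\lex$.
So Lemma \ref{lem:comp} gives the four clauses by which \cite{A} compares $\psi$-terms.

The conditions on $K_\delta$ in \cite[Definition 3.1]{A} hold by (\ref{eq:cl}) and Lemma \ref{lem:tame}.2.
The only further demand there is that $e\in SD$ and $e<_{sp}m_2(\pi)$ in case (c). For $N=3$ this is immediate.
For $N=4$, $e_3$ is below all exponents of $e_2$, and these are below $\Lambda$. Then $e<_{sp}m_2(\pi)$, and $e\in SD$
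by induction on the number of summands of $e_2$.
\end{proof}

\begin{remark}\label{rem:gap}
Let $N=5$, $m_2(\pi)=\Lambda^\eta a$ and $\eta=\Lambda^{\zeta_1}a_1\dotplus\Lambda^{\zeta_0}a_0$.
We have $(\Lambda^\eta b,\Lambda^{\zeta_1}b_1,\nu)\prec m_2(\pi)$ for $0<b<a$, $0<b_1<a_1$ and $0<\nu<\zeta_1$.
This superscript is allowed by \cite[Definition 2.5]{A}. It is not allowed in $OT$, where only the last summand of $\eta$ may be decreased.
Such superscripts arise when one lowers an inference that belongs to an earlier summand of a degree.
Case 2 in the proof of \cite[Lemma 5.1]{A} creates inferences of this kind, while Case 1 removes those of one fixed summand only.
We do not see how that proof can stay within $OT$ for $N\ge5$.
\end{remark}

\section{Controlled derivations}\label{sec:der}

From now on ordinals and coefficients range over $T$.

\subsection{Sentences}

We use the language of ramified set theory from \cite{B}. The \emph{set terms} of level $\alpha<\mK$ are $L_\alpha$ and
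$[x\in L_\alpha:B^{L_\alpha}(x,\vec u)]$, where $\vec u$ are set terms of lower level. The level of $u$ is $|u|$.
Formulas are built from $u\in v$ and $u\notin v$ by $\land$, $\lor$ and bounded quantifiers, with $L_\mK$ allowed as a bound.
Negation is defined by de Morgan's laws, and $=$ by extensionality.
$\sk(A)$ is the set of $\alpha$ such that $L_\alpha$ occurs in $A$, and $|A|=\max\sk(A)$.

Each sentence is a disjunction $A\simeq\bigvee(A_\iota)_{\iota\in J}$ or, dually, a conjunction.
For $A_0\lor A_1$ we have $J=\{0,1\}$ and $\sk(\iota)=\emptyset$. Further
\[
\exists x\in v\,A(x)\simeq\bigvee(u\,\varepsilon\,v\land A(u))_{|u|<|v|},\qquad
(w\in v)\simeq\bigvee(u\,\varepsilon\,v\land u=w)_{|u|<|v|}.
\]
Here $u\,\varepsilon\,[x\in L_\alpha:B(x)]$ is $B(u)$, and the conjunct $u\,\varepsilon\,L_\alpha$ is omitted.
The rank of \cite{B} satisfies $\rk(A_\iota)<\rk(A)=\rk(\neg A)=\omega|A|+n$ for some $n<\omega$.

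A sentence is in $\Sigma_k(\pi)$ if it has at most $k$ alternating blocks of quantifiers over $L_\pi$, followed by a matrix whose
ordinals are below $\pi$, and begins with $\exists$ if there are $k$ blocks. The dual class is $\Pi_k(\pi)$.
If $A\in\Sigma_k(\pi)$, then each $A_\iota\in\Sigma_k(\pi)$.
When $\pi$ is understood, $A^{(\kappa)}$ results from $A$ by replacing $L_\pi$ with $L_\kappa$.

\subsection{Derivations}

Our operators are $\cH=\cH_\gamma[\Theta]$, given by $\cH(X)=\cH_\gamma(\Theta\cup X)$.
We write $x\in\cH$ for $x\in\cH(\emptyset)$. Square brackets add finitely many ordinals to $\Theta$.
Thus $\cH[\rho]$ adds the single ordinal $\rho$, whereas $\cH(\rho)$ is the hull of all ordinals below $\rho$.

The only \emph{type} of $\mK$ is $(N,\vec0)$, and the only type of $\Omega$ is $(2,\vec0)$.
For other reflecting $\pi$, a pair $(k,e)$ with $2\le k<N$ is a type of $\pi$ if $e$ is tame at $\pi$,
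\[e_i\pt m_i(\pi)\ \text{ for }i<k,\quad\text{and}\quad(e_k,\dots,e_{N-1})\prec m_k(\pi).\]

\begin{definition}
For a finite set $\Gamma$ of sentences, $\cH\vdash^a_r\Gamma$ holds if $\sk(\Gamma)\cup\{a\}\subset\cH$ and one of the following
holds, with $a_0,a_\iota<a$.
\begin{description}
\item[$(\bigvee)$] $\Gamma\ni A\simeq\bigvee(A_\iota)_{\iota\in J}$, and $\cH\vdash^{a_0}_r\Gamma,A_\iota$ for some $\iota\in J$ with $\sk(\iota)\subset\cH$.
\item[$(\bigwedge)$] $\Gamma\ni A\simeq\bigwedge(A_\iota)_{\iota\in J}$, and $\cH[\sk(\iota)]\vdash^{a_\iota}_r\Gamma,A_\iota$ for all $\iota\in J$.
\item[(cut)] $\cH\vdash^{a_0}_r\Gamma,C$ and $\cH\vdash^{a_0}_r\Gamma,\neg C$ with $\rk(C)<r$.
\item[(rfl)] $(k,e)$ is a type of some $\pi\le r$, $\{\pi,a_0\}\cup K(e)\subset\cH$, and for a finite $\Delta\subset\Pi_k(\pi)$:
\begin{align*}
\cH&\vdash^{a_0}_r\Gamma,A&&\text{for all }A\in\Delta,\\
\cH[\rho]&\vdash^{a_0}_r\Gamma,\neg\Delta^{(\rho)}&&\text{for all }\rho<\pi\text{ with }\cH(\rho)\cap\pi\subset\rho\text{ and }e\pt m(\rho).
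\end{align*}
We call these the left and the right premises. Here $\neg\Delta=\{\neg A:A\in\Delta\}$.
\end{description}
\end{definition}

The rule (rfl) has no principal formula, and a larger operator requires fewer right premises.
So the usual inductions on $a$, and on $\rk(A)$ for the third fact, give the following.
\begin{description}
\item[Weakening.] We may enlarge $a$, $r$ and $\Gamma$, and replace $\cH$ by $\cH'$ if $\cH(X)\subset\cH'(X)$ for all $X$,
provided $\sk(\Gamma)\cup\{a\}\subset\cH'$. In particular $\cH[\rho]$ can be replaced by $\cH$ when $\rho\in\cH$.
\item[Inversion.] If $\cH\vdash^a_r\Gamma,A$ and $A\simeq\bigwedge(A_\iota)_{\iota\in J}$, then $\cH[\sk(\iota)]\vdash^a_r\Gamma,A_\iota$.
\item[Tautology.] $\cH[\sk(A)]\vdash^{2\rk(A)}_0\neg A,A$.
\end{description}
Weakening will be used tacitly.

\begin{lemma}[Predicative cut elimination]\label{lem:ce}
Let $c\in\cH$, and let $c=0$ or $a,c<\mK$. If no reflecting ordinal lies in $(r,r+\omega^c]$, then
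$\cH\vdash^a_{r+\omega^c}\Gamma$ implies $\cH\vdash^{\varphi ca}_r\Gamma$.
\end{lemma}
\begin{proof}
The proof is that of \cite{B}. Let $C$ be a disjunction of rank $s$. Then $\cH\vdash^a_s\Gamma,\neg C$ and $\cH\vdash^b_s\Gamma,C$ imply
$\cH\vdash^{a+b}_s\Gamma$, by induction on $b$. If $C$ is principal, invert $\neg C$ and cut on $C_\iota$.
Every other inference, including (rfl), is repeated.

Now use main induction on $c$ and subsidiary induction on $a$. Only a cut of rank $s\ge r$ needs attention.
SIH and the first paragraph give $\cH\vdash^{\varphi ca_0\cdot2}_s\Gamma$.
Write $s=r+\omega^{c_1}+\dots+\omega^{c_n}$ with $c>c_1\ge\dots\ge c_n$. The $c_i$ are in $\cH$ because $s$ is.
Apply MIH $n$ times. The height stays below $\varphi ca$.
\end{proof}

\begin{lemma}[Embedding]\label{lem:emb}
If $\KP\Pi_N\vdash\forall z(ad(z)\to\theta^z)$, then $\cH_0\vdash^a_{\mK+n}\theta^{L_\Omega}$ for some $a<\Lambda$ and $n<\omega$.
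\end{lemma}
\begin{proof}
Call a sequent derivable if it has a derivation with bounds of this form. We quote two facts from the standard embedding in \cite{B}.
They use only $(\bigvee)$, $(\bigwedge)$ and (cut), and omitting the trivial conjuncts $u\,\varepsilon\,L_\alpha$ does not affect them.
\begin{itemize}
\item If $\bigvee\Gamma$ is provable in $\KP\omega$ without $\Delta_0$-collection, then $\Gamma^{L_\Omega}$ and $\Gamma^{L_\mK}$ are derivable.
\item If $\rho<\mK$ is an epsilon number and $\vec u$ have levels below $\rho$, then ``$L_\rho$ is non-empty, transitive and contains $\vec u$''
has an $\cH_0[\sk(\vec u),\rho]$-derivation with height and cut rank below $\mK$.
\end{itemize}
Let $(\pi,k)$ be $(\mK,N)$ or $(\Omega,2)$. Consider (\ref{eq:ax}) for a $\Pi_k$-formula, relativized to $L_\pi$, with set terms $\vec u$.
Call its hypothesis $A$ and its conclusion $B$. We derive $\neg A,B$ by (rfl) with $\Delta=\{A\}$ and the operator $\cH_0[\sk(\vec u)]$.
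The left premise is a tautology. The right premise for $\rho$ follows from the second fact and the tautology $\neg A^{(\rho)},A^{(\rho)}$,
with the witness $z=L_\rho$. All premises have height at most $\mK\cdot2$. So the relativized axiom is derivable.

$\Delta_0$-collection follows from (\ref{eq:ax}) for $\Pi_2$-formulas. Hence all theorems of $\KP\Pi_N$ relativized to $L_\mK$,
and all theorems of $\KP\omega$ relativized to $L_\Omega$, are derivable. In particular $ad(L_\Omega)$ is derivable.
Invert $\forall z\in L_\mK(ad(z)\to\theta^z)$ at $z=L_\Omega$ and cut.
\end{proof}

\section{Lowering and collapsing}\label{sec:elim}

Let $\pi$ be reflecting of order $k+1$, where $k\ge1$. Fix $\gamma$ and put $\hat a=\gamma+\omega^{\mK+a}$.
Call $\kappa<\pi$ \emph{$(a,\Theta)$-good} if
\[
\Theta\subset\kappa,\qquad\cH_{\hat a}(\kappa)\cap\pi\subset\kappa,\qquad\text{and, if $k\ge2$,}\quad\pi[b]\pt m(\kappa)\text{ for some }b\ge\hat a .
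\]
Such a $\kappa$ is an epsilon number. It remains good when $a$ is decreased or ordinals below $\kappa$ are added to $\Theta$.

\begin{lemma}[Lowering]\label{lem:lower}
Let $\gamma,\pi\in\cH_\gamma[\Theta]$, $\Gamma\subset\Sigma_k(\pi)$ and $\cH_\gamma[\Theta]\vdash^a_\pi\Gamma$.
If $\kappa$ is $(a,\Theta)$-good, then
\[\cH_{\hat a}[\Theta,\kappa]\vdash^{\omega^{\kappa+a}}_\kappa\Gamma^{(\kappa)} .\]
\end{lemma}
\begin{proof}
We use induction on $a$. Put $\cH=\cH_\gamma[\Theta]$, $\cH'=\cH_{\hat a}[\Theta,\kappa]$ and $d=m(\pi)$.
Every ordinal of $\cH$ below $\pi$ is below $\kappa$. We make two observations.

First let $a_0<a$, $A\in\Pi_{k+1}(\pi)$ and $\cH\vdash^{a_0}_\pi\Gamma,A$. Then for every $(a_0,\Theta)$-good $\rho$,
\begin{equation}\label{eq:left}
\cH_{\hat a}[\Theta,\rho]\vdash^{\omega^{\rho+a_0}+\omega}_\rho\Gamma^{(\rho)},A^{(\rho)} .
\end{equation}
To see this, invert the leading universal quantifiers of $A$ with terms of level below $\rho$, apply IH to the resulting
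$\Sigma_k(\pi)$-sequents, and restore the quantifiers by $(\bigwedge)$.

Second, since $\Theta\subset\kappa$ and $\cH_{\hat a}(\kappa)\cap\pi\subset\kappa$, for $\rho<\kappa$ we have
\begin{equation}\label{eq:closed}
\cH'(\rho)\cap\kappa\subset\rho\ \Rightarrow\ \Theta\subset\rho\ \text{ and }\ \cH_{\hat a}(\rho)\cap\pi\subset\rho .
\end{equation}

\textbf{Case 1.} The last inference is $(\bigvee)$, $(\bigwedge)$, (cut), or (rfl) at some $\sigma<\pi$.
If it introduces a quantifier $\forall x\in L_\pi$, keep only the premises whose index has level below $\kappa$.
All other indices, the rank of the cut formula, and $\sigma$ are below $\kappa$ anyway.
The premises lie in $\Sigma_k(\pi)$. Apply IH and repeat the inference.

\textbf{Case 2.} The last inference is (rfl) at $\pi$, of type $(j,e)$ with $j\le k$.
We have $d_i\pt m_i(\kappa)$ for $i\le k$ by Proposition \ref{prp:sum}, and $e$ is tame at $\kappa$ by Lemma \ref{lem:tame}.1.
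So $(j,e)$ is a type of $\kappa$. Apply (rfl) at $\kappa$ to $\Delta^{(\kappa)}$.
Its left premises come from (\ref{eq:left}) with $\rho=\kappa$. Its right premises come from (\ref{eq:closed}) and IH.

\textbf{Case 3.} The last inference is (rfl) at $\pi$, of type $(k+1,e)$, with premises of height $a_0$.
Put $h=\omega^{\kappa+a_0}+\omega\cdot2$, so that $h+\omega<\omega^{\kappa+a}$.
Suppose that
\begin{equation}\label{eq:rho}
\rho<\kappa,\qquad\rho\text{ is $(a_0,\Theta)$-good},\qquad e\pt m(\rho).
\end{equation}
Then there is a right premise for $\rho$. IH at $\kappa$ turns it into a derivation of $\Gamma^{(\kappa)},\neg\Delta^{(\rho)}$.
By (\ref{eq:left}) the left premises give $\Gamma^{(\rho)},A^{(\rho)}$ for each $A\in\Delta$.
Cuts on the sentences $A^{(\rho)}$, whose ranks are below $\kappa$, yield
\begin{equation}\label{eq:both}
\cH'[\rho]\vdash^h_\kappa\Gamma^{(\kappa)},\Gamma^{(\rho)} .
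\end{equation}
It remains to remove $\Gamma^{(\rho)}$.

\emph{Let $k\ge2$.} Put
\[e'=(d_2,\dots,d_{k-1},\,d_k+\Lambda^{d_{k+1}}\hat a_0,\,e_{k+1},\dots,e_{N-1}).\]
Its coefficients lie in $K(d)\cup K(e)\cup\{\hat a_0\}$, and so in $\cH$ by Lemma \ref{lem:hull}.4.
They are tame at $\pi$: for $K(d)$ use Lemma \ref{lem:tame}.2, and for $\hat a_0$ use $\cH_\gamma(\Theta)\subset\cH_{\hat a_0}(\pi)$.
By Lemma \ref{lem:tame}.1 they are tame at $\kappa$. Since $\pi[b]\pt m(\kappa)$ for some $b>\hat a_0$, $(k,e')$ is a type of $\kappa$.

Apply (rfl) at $\kappa$, with this type, to $\neg\Gamma^{(\kappa)}\subset\Pi_k(\kappa)$.
The left premises are tautologies, of height below $\kappa+\omega\le h$.
We have $e\pt e'$ and $\pi[\hat a_0]\pt e'$. So by (\ref{eq:closed}) each $\rho$ that needs a right premise satisfies (\ref{eq:rho}),
and that premise is (\ref{eq:both}).

\emph{Let $k=1$.} Put $\delta=\max(\Theta\cup\{0\})$ and $\rho=\psi^e_\pi(\hat a_0+\delta)$.
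By Corollary \ref{cor:ex}, $\rho$ is defined and $(a_0,\Theta)$-good, and $m(\rho)=e$.
Since $\hat a_0+\delta<\hat a$, we have $\rho\in\cH_{\hat a}(\Theta)\cap\pi\subset\kappa$.
So (\ref{eq:both}) holds for this $\rho$, with the operator $\cH'$.
Each $A\in\Gamma$ is in $\Sigma_1(\pi)$. Hence $\neg A^{(\rho)},A^{(\kappa)}$ follows from tautologies by $(\bigvee)$ and $(\bigwedge)$,
with height at most $\kappa$. Finitely many cuts now remove $\Gamma^{(\rho)}$.
\end{proof}

\begin{cor}\label{cor:lower}
Let $\pi$ be reflecting, $\Theta\subset\pi$, $\gamma,\pi\in\cH_\gamma[\Theta]$, $\Gamma\subset\Sigma_1(\pi)$ and $\cH_\gamma[\Theta]\vdash^a_\pi\Gamma$.
Put $c=\gamma+\omega^{\mK+a}+\max(\Theta\cup\{0\})$. Then for some $\kappa=\psi^e_\pi(c)\in\cH_{c+1}[\Theta]$,
\[\cH_{c+1}[\Theta]\vdash^{\omega^{\kappa+a}}_\kappa\Gamma^{(\kappa)} .\]
\end{cor}
\begin{proof}
Take $e=\pi[c]$ if $\pi$ has order $\ge3$, and $e=\vec0$ otherwise.
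By Lemma \ref{lem:hull}.4 and Corollary \ref{cor:ex}, $\kappa$ is defined, lies in $\cH_{c+1}[\Theta]$ and is $(a,\Theta)$-good.
\end{proof}

\begin{lemma}[Collapsing]\label{lem:coll}
Let $\mu<\mK$ be an uncountable cardinal that is not reflecting, and let $\Omega\le\delta<\mK$.
Suppose that $\gamma,\mu,\delta,\delta^+\in\cH_\gamma[\Theta]$, $\Theta\cup\sk(\Gamma)\le\delta$ and $\cH_\gamma[\Theta]\vdash^a_\mu\Gamma$. Then
\[\cH_{c+1}[\Theta]\vdash^\beta_\beta\Gamma\qquad\text{for }c=\gamma+\omega^{\mK+\mu+a}+\delta\text{ and }\beta=\psi_{\delta^+}(c).\]
\end{lemma}
\begin{proof}
We use main induction on $\mu$ and subsidiary induction on $a$. By Corollary \ref{cor:ex}, $\beta$ is defined,
$\delta<\beta\in\cH_{c+1}[\Theta]$, and
\begin{equation}\label{eq:beta}
\cH_c(\Theta')\cap\delta^+\subset\beta\quad\text{for all }\Theta'\le\delta .
\end{equation}

\textbf{Case 1.} The last inference is $(\bigvee)$ or $(\bigwedge)$.
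All ordinals in the premises and their indices are $\le\delta$.
SIH gives derivations with bounds $\psi_{\delta^+}(c_\iota)$ for some $c_\iota<c$.
These are below $\beta$ by (\ref{eq:beta}). Repeat the inference.

\textbf{Case 2.} The last inference is a cut on $C$ or (rfl) at $\pi$, with premises of height $a_0$.
Let $\delta_0$ be $\max(\delta,|C|)$ or $\max(\delta,\pi)$, respectively.
Then $\delta_0\in\cH_\gamma[\Theta]$. Also $\delta_0^+\in\cH_\gamma[\Theta]$, by hypothesis if $\delta_0<\delta^+$ and by Lemma \ref{lem:hull}.3 otherwise.
Put
\[c_0=\gamma+\omega^{\mK+\mu+a_0}+\delta_0,\qquad\beta_0=\psi_{\delta_0^+}(c_0)>\delta_0 .\]
Apply SIH with $\delta_0$ to all premises and repeat the inference. This gives
\[\cH_{c_0+1}[\Theta]\vdash^{\beta_0+1}_{\beta_0}\Gamma .\]
If $\delta_0<\delta^+$, then $\beta_0<\beta$ by (\ref{eq:beta}), and we are done.

Otherwise put $\sigma=\card(\delta_0)$. Then $\sigma\in\cH_\gamma[\Theta]$ and $\delta<\sigma<\beta_0<\sigma^+\le\mu$,
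where the last inequality uses that $\mu$ is not reflecting. Reflecting ordinals are cardinals, and $\beta_0=\sigma+\omega^{\beta_0}$.
So Lemma \ref{lem:ce} gives $\cH_{c_0+1}[\Theta]\vdash^b_\sigma\Gamma$ for some $b<\sigma^+$.

If $\sigma$ is not reflecting, put $\mu'=\sigma$. If it is, apply Corollary \ref{cor:lower} at $\sigma$, which leaves $\Gamma$ unchanged,
and put $\mu'=\kappa^+$ for the resulting $\kappa$. In that case $\sigma>\Omega$, so $\mu'=\Omega_{\kappa+1}<\sigma$ by Lemma \ref{lem:hull}.2.
In both cases $\mu'<\mu$ is not reflecting, and
\[\cH_{\gamma'}[\Theta]\vdash^{a'}_{\mu'}\Gamma\]
for some $a'<\sigma^+$ and $\gamma\le\gamma'<\gamma+\omega^{\mK+\mu+a}$ with $\gamma',\mu'\in\cH_{\gamma'}[\Theta]$.
Apply MIH with $\delta$. Its argument $c'=\gamma'+\omega^{\mK+\mu'+a'}+\delta$ is below $c$, because $\mu'+a'<\sigma^+\le\mu$.
So $\psi_{\delta^+}(c')<\beta$ by (\ref{eq:beta}).
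\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:emb} and finitely many uses of Lemma \ref{lem:ce} give $\cH_0\vdash^a_\mK\theta^{L_\Omega}$ for some $a<\Lambda$.
Corollary \ref{cor:lower} at $\mK$ reduces the lower index to some $\kappa<\mK$ and leaves the sentence unchanged.
Lemma \ref{lem:coll}, with $\mu=\kappa^+$ and $\delta=\Omega$, brings both indices below $\Omega_2$.
Lemma \ref{lem:ce} reduces the lower index to $\Omega$.
Finally Corollary \ref{cor:lower} at $\Omega$ gives $c,b<\Lambda$ and $\rho=\psi_\Omega(c)\in\cH_{c+1}(0)$ with
\[\cH_{c+1}\vdash^b_\rho\theta^{L_\rho}.\]

Since $\rho<\Omega$, this derivation contains no (rfl). Interpret each $L_\xi$ in it as $L_{o(\xi)}$.
The set terms of level below $\xi$ then denote exactly the elements of $L_{o(\xi)}$, so the three remaining rules are sound.
Hence $L_{o(\rho)}\models\theta$.
Choose $n$ with $c<\omega_n(\mK+1)$ and put $\alpha=\psi_\Omega(\omega_n(\mK+1))$.
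Then $\rho\in\cH_{\omega_n(\mK+1)}(0)\cap\Omega\subset\alpha$.
As $\theta$ is $\Sigma_1$, it holds in $L_{o(\alpha)}$ and in $L_\alpha$.
\end{proof}

\end{document}
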